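\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\Semi}{Semi}
\DeclareMathOperator{\N}{N}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Nef cycles in powers of an abelian variety\\ and the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\selectlanguage{french}
\begin{abstract}
On donne une preuve courte du th\'eor\`eme de Rempel selon lequel la puissance $A^e$, $e\ge2$, d'une vari\'et\'e ab\'elienne de dimension $n$ porte des classes nefs non pseudoeffectives dans chaque codimension comprise entre $2$ et $en-2$. Elle repose sur le th\'eor\`eme de l'indice de Hodge et sur le signe d'une seule int\'egrale.
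\end{abstract}

\selectlanguage{english}
\begin{abstract}
We give a short proof of Rempel's theorem that the power $A^e$, $e\ge2$, of an abelian variety of dimension $n$ carries nef, non-pseudoeffective classes in each codimension from $2$ to $en-2$. It rests on the Hodge index theorem and on the sign of a single integral, and it applies to every complex abelian variety $A$.
\end{abstract}

\tableofcontents

\section{Introduction}

For a complex abelian variety $B=V/\Lambda$ of dimension $m$, let $\N^k(B)\subset H^{2k}(B,\RR)$ be the real span of the classes of subvarieties of codimension $k$. We identify cohomology classes with translation-invariant forms, and write cup and wedge products by juxtaposition. Three cones in $\N^k(B)$ will concern us (cf.\ \cite[\S1]{DELV}).

\begin{enumerate}
\item The \emph{pseudoeffective} cone $\Psef^k(B)$ is the closure of the set of nonnegative combinations of classes of subvarieties.
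\item The \emph{nef} cone $\Nef^k(B)$ consists of the classes with nonnegative integral over every subvariety of dimension $k$.
\item The \emph{semipositive} cone $\Semi^k(B)$ consists of the classes that define a positive semidefinite Hermitian form on $\bigwedge^kV$.
\end{enumerate}
They satisfy the standard inclusions (recalled in Lemma \ref{lem_semi})
\begin{equation}\label{chain}
\Psef^k(B)\subset\Semi^k(B)\subset\Nef^k(B),
\end{equation}
which are equalities for divisors and for curves.

\begin{question}
For which $B$ and which $k$ is there a nef class in $\N^k(B)$ that is not pseudoeffective?
\end{question}

Debarre, Ein, Lazarsfeld and Voisin found such classes for $2\le k\le m-2$ on powers of an elliptic curve with complex multiplication, and for $k=2$ on the square of a very general principally polarized abelian surface \cite[Theorems A and B]{DELV}. Rempel then obtained the following theorem, which he states for $A$ very general and principally polarized \cite[Th\'eor\`emes 1.8 and 4.9]{Rempel}. Our purpose is to give a simpler proof of it.

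\begin{thm}\label{thm_intro}
Let $A$ be a complex abelian variety of dimension $n$. If $e\ge2$ and $2\le k\le en-2$, then
\[\Psef^k(A^e)\subset\Semi^k(A^e)\varsubsetneq\Nef^k(A^e).\]
\end{thm}

We deduce it from a statement with explicit classes (Theorem \ref{thm_main}). These classes come from the earlier work. The class $\mu=4\theta_1\theta_2-\lambda^2$ defined in Section \ref{sec_div} was introduced in \cite{DELV}, and the idea of multiplying it by pull-backs of a polarization is Rempel's. To show that $\mu$ is nef, Rempel describes $\N^\bullet(A^e)$ as a $\mathrm{GL}_e(\RR)$-module, using Hodge groups and symplectic invariant theory, and splits the associated Hermitian forms into blocks. He rules out semipositivity on $A\times A$ by two arguments, for low and for high codimension, the first of which uses Hermite reciprocity. He then passes to $A^e$ by induction and duality.

Our proof replaces these steps by two observations.
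\begin{enumerate}
\item The nefness of $\mu$ is an inequality between divisor classes on a surface. It follows at once from the Hodge index theorem (Proposition \ref{prop_nef}), with no knowledge of $\N^\bullet(A^e)$.
\item Semipositivity is preserved by products, so it is enough to rule it out in the largest codimension. There, one holomorphic $2$-form does this (Lemma \ref{lem_negative}).
\end{enumerate}
The calculation in Lemma \ref{lem_negative} is in substance one case of the negative $2\times2$ minor in the proof of \cite[Th\'eor\`eme 4.9]{Rempel}. Holomorphic $2$-forms were also used to bound cones of surfaces by Voisin \cite{Voisin} and, following her, by Ottem \cite{Ottem}. The other results of \cite{Rempel}, on the relations in $\N^\bullet(A^e)$ and on the cone spanned by products of divisors, are neither used nor reproved here.

\section{Divisor classes on $Y\times Y\times T$}\label{sec_div}

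From now on $B=Y\times Y\times T$, where $Y$ and $T$ are abelian varieties of dimensions $g\ge2$ and $r\ge0$. Thus $m=2g+r$. Fix an ample class $\theta$ on $Y$, and let $h$ be the pull-back to $B$ of an ample class on $T$ (if $r=0$, read $h^r=1$). With $p_1,p_2\colon B\to Y$ the projections, put
\[\theta_1=p_1^*\theta,\qquad \theta_2=p_2^*\theta,\qquad \lambda=(p_1+p_2)^*\theta-\theta_1-\theta_2\]
and
\[\mu=4\theta_1\theta_2-\lambda^2\in\N^2(B).\]
When $\theta$ is principal, $\lambda$ is the class of the Poincar\'e bundle, so this agrees with the notation of \cite{DELV,Rempel}.

Choose linear coordinates on the universal cover of $Y$ in which $\theta=i\sum_{s=1}^g dz_s\,d\bar z_s$. Call them $z_s$ on the first copy of $Y$ and $w_s$ on the second. Then
\begin{equation}\label{coordinates}
\theta_1=i\sum_s dz_s\,d\bar z_s,\qquad
\theta_2=i\sum_s dw_s\,d\bar w_s,\qquad
\lambda=i\sum_s(dz_s\,d\bar w_s+dw_s\,d\bar z_s).
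\end{equation}

\section{Positive classes}

\subsection{The semipositive cone}

The definition of semipositivity makes sense for any real invariant $(k,k)$-form, algebraic or not. By diagonalizing its Hermitian form, we can write such a form as
\begin{equation}\label{diagonal}
\alpha=\sum_j c_j\, i^{k^2}\varphi_j\bar\varphi_j,
\end{equation}
where $(\varphi_j)$ is a basis of $\bigwedge^kV^*$ and the $c_j$ are real. It is semipositive exactly when all $c_j\ge0$. The next lemma is well known (cf.\ \cite[\S1]{DELV} and \cite[Lemme 4.2]{Rempel}); we prove it for completeness.

\begin{lemma}\label{lem_semi}
A product of semipositive forms is semipositive. A semipositive $(k,k)$-form has nonnegative integral over every subvariety of dimension $k$. The inclusions \eqref{chain} hold.
\end{lemma}

\begin{proof}
For $\varphi\in\bigwedge^kV^*$ and $\psi\in\bigwedge^lV^*$ we have
\[(i^{k^2}\varphi\bar\varphi)(i^{l^2}\psi\bar\psi)=i^{(k+l)^2}\,\varphi\psi\,\overline{\varphi\psi},\]
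which gives the first assertion. On the smooth locus of a subvariety of dimension $k$, the form $i^{k^2}\varphi\bar\varphi$ is locally $|f|^2$ times a positive volume form. This gives the second assertion, and with it $\Semi^k(B)\subset\Nef^k(B)$.

Finally, write a class $\alpha\in\Psef^k(B)$ as in \eqref{diagonal}, and put $l=m-k$. By the second assertion and passage to the limit, $\int_B\alpha\, i^{l^2}\psi\bar\psi\ge0$ for all $\psi\in\bigwedge^lV^*$. Letting $\psi$ run through the basis dual to $(\varphi_j)$ under the wedge product, we get $c_j\ge0$ for all $j$.
\end{proof}

\subsection{The class $\mu$}

We use the Hodge index theorem in the following form \cite[Example 1.4.16 and Theorem 1.6.1]{Laz}: any two nef real divisor classes $a,b$ on an irreducible projective surface satisfy
\begin{equation}\label{index}
a^2\ge0,\qquad b^2\ge0,\qquad a\cdot b\ge\sqrt{(a^2)(b^2)}.
\end{equation}

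\begin{prop}\label{prop_nef}
The class $\mu$ is nef.
\end{prop}

\begin{proof}
For every $t>0$, the two divisor classes
\[t\theta_1+t^{-1}\theta_2\pm\lambda=\frac it\sum_s(t\,dz_s\pm dw_s)(t\,d\bar z_s\pm d\bar w_s)\]
are semipositive, hence nef. So are $\theta_1$ and $\theta_2$. Let $S\subset B$ be an irreducible surface, and let $a,b,c$ be the restrictions of $\theta_1,\theta_2,\lambda$ to $S$. Then
\[0\le(ta+t^{-1}b+c)\cdot(ta+t^{-1}b-c)=t^2a^2+t^{-2}b^2+2\,a\cdot b-c^2.\]
The infimum of $t^2a^2+t^{-2}b^2$ over $t>0$ is $2\sqrt{(a^2)(b^2)}$, also when $a^2$ or $b^2$ vanishes. By \eqref{index} it is at most $2\,a\cdot b$. Hence $\int_S\mu=4\,a\cdot b-c^2\ge0$.
\end{proof}

\section{Comparison of the cones}

Consider the following product of $m-4$ divisor classes, and the following holomorphic $2$-form:
\[\gamma=\theta_1^{g-2}\theta_2^{g-2}h^r,\qquad \eta=dz_1\,dz_2+dw_1\,dw_2.\]

\begin{lemma}\label{lem_negative}
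We have $\int_B\mu\gamma\,\eta\bar\eta<0$.
\end{lemma}

\begin{proof}
Put $\varphi=dz_1\,dz_2$ and $\psi=dw_1\,dw_2$, so that
\[\eta\bar\eta=\varphi\bar\varphi+\psi\bar\psi+\psi\bar\varphi+\varphi\bar\psi.\]
By \eqref{coordinates}, the form $\mu\gamma$ has degree $2g-2$ in the differentials of each copy of $Y$. As $Y$ has real dimension $2g$, its products with $\varphi\bar\varphi$ and $\psi\bar\psi$ vanish.

Now expand the top-degree form $\mu\gamma\,\psi\bar\varphi$ into monomials. A nonzero term contains each coordinate differential and each conjugate exactly once. The factor $\psi\bar\varphi$ supplies $dw_1,dw_2,d\bar z_1,d\bar z_2$, and $\gamma$ supplies differentials only in conjugate pairs. So $\mu$ must supply $d\bar w_1,d\bar w_2,dz_1,dz_2$. The corresponding term of $\mu$ comes from $-\lambda^2$ and equals
\[-2\,(i\,dz_1\,d\bar w_1)(i\,dz_2\,d\bar w_2)=-2\,\varphi\bar\psi.\]
Thus $\mu\gamma\,\psi\bar\varphi=-2\gamma\,\varphi\bar\varphi\,\psi\bar\psi$. Adding the conjugate identity gives
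\[\mu\gamma\,\eta\bar\eta=-4\,(\theta_1^{g-2}\varphi\bar\varphi)\,(\theta_2^{g-2}\psi\bar\psi)\,h^r.\]
Since $\varphi\bar\varphi=(i\,dz_1\,d\bar z_1)(i\,dz_2\,d\bar z_2)$, and likewise for $\psi$, the last three factors are pull-backs of positive volume forms on $Y$, $Y$ and $T$ respectively.
\end{proof}

\begin{thm}\label{thm_main}
Let $B=Y\times Y\times T$ be a product of complex abelian varieties, with $\dim Y\ge2$ and $\dim B=m$. Let $D_1,\dots,D_{m-4}\in\{\theta_1,\theta_2,h\}$ be the factors of $\gamma$, listed with multiplicity in any order. For $2\le k\le m-2$, the class
\[\alpha_k=\mu\,D_1\cdots D_{k-2}\in\N^k(B)\]
is nef and is not semipositive. In particular, it is not pseudoeffective.
\end{thm}

\begin{proof}
Each $D_j$ is the pull-back of an ample class, so it has a base-point-free multiple. Let $Z\subset B$ be a subvariety of dimension $k$. Cutting $Z$ with general members of these linear systems, we see that a positive multiple of $D_1\cdots D_{k-2}\,[Z]$ is the class of an effective $2$-cycle, possibly zero. Proposition \ref{prop_nef} then gives $\int_Z\alpha_k\ge0$.

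The forms $D_j$ and $\eta\bar\eta$ are semipositive. If $\alpha_k$ were semipositive too, then
\[\alpha_k\,D_{k-1}\cdots D_{m-4}\,\eta\bar\eta=\mu\gamma\,\eta\bar\eta\]
would have nonnegative integral over $B$ by Lemma \ref{lem_semi}. This contradicts Lemma \ref{lem_negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intro}]
If $n\ge2$, apply Theorem \ref{thm_main} and \eqref{chain} with $Y=A$ and $T=A^{e-2}$. If $n=1$, the range of $k$ is empty unless $e\ge4$, and we then take $Y=A^2$ and $T=A^{e-4}$.
\end{proof}

\begin{rem}
Take $Y=A$ of dimension $n\ge2$ and $T=0$, and list the factors $\theta_1$ first. Theorem \ref{thm_main} then says that $\theta_1^j\mu$ and $\theta_1^{n-2}\theta_2^j\mu$ are nef and not semipositive for $0\le j\le n-2$. This is the remaining assertion of \cite[Th\'eor\`eme 4.9]{Rempel}.
\end{rem}

\begin{rem}
The argument also covers some cases of Theorem \ref{thm_intro} that the proof written in \cite{Rempel} does not reach. That proof assumes $n\ge2$. Moreover, its induction step yields the codimensions $2\le k\le n(e-1)-2$ and their complements $ne-k$, which for $n=2$ and $e=3$ leaves out $k=3$.
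\end{rem}

\begin{rem}
Even the Hodge index theorem can be avoided. Two semipositive $(1,1)$-forms $a,b$ on a complex plane can be diagonalized simultaneously, with entries $a_1,a_2\ge0$ and $b_1,b_2\ge0$. In units of the coordinate volume form, \eqref{index} becomes
\[a_1b_2+a_2b_1\ge2\sqrt{a_1a_2b_1b_2},\]
the inequality of arithmetic and geometric means. The proof of Proposition \ref{prop_nef} therefore works with a complex plane in $V$ in place of $S$. It shows that $\mu$ is nonnegative on every such plane, that is, weakly positive in the sense of \cite{DELV}. Nefness follows by integration.
\end{rem}

\end{document}
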